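# Index and covolume rigidity for relatively hyperbolic groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a finitely generated, non-elementary relatively hyperbolic group. We prove that two finite-index subgroups related by a type-preserving isomorphism have the same index, with no assumption on torsion or on the peripheral subgroups. If the peripheral subgroups are not themselves relatively hyperbolic, then $G$ is finite index rigid. Moreover, any two cocompact lattices isomorphic to $G$ in a locally compact second countable group then have the same covolume. This removes the torsion-free and type F hypotheses from the theorems of Lazarovich, Rahamim and Sisto, and strengthens their conclusion.

## 1. Introduction

A group is *finite index rigid* if isomorphic finite-index subgroups always have the same index. An infinite finitely generated group is *NRH* if it is not hyperbolic relative to any collection of proper subgroups. A group has *type F* if it has a finite classifying space.

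Throughout, **$G$ is finitely generated, not virtually cyclic, and hyperbolic relative to a finite collection $\mathcal P$ of proper subgroups.** We discard the finite members of $\mathcal P$, so $\mathcal P$ may be empty. The *peripheral subgroups* of a finite-index subgroup $H\le G$ are the groups $H\cap gPg^{-1}$ with $g\in G$ and $P\in\mathcal P$. An isomorphism between finite-index subgroups is *type-preserving* if it induces a bijection between their peripheral subgroups.

### Previous results

Sykiotis [Sy] proved finite index rigidity for groups with infinitely many ends. Lazarovich [L2] proved it for non-elementary hyperbolic groups. He also showed that, for free cocompact actions on a fixed one-ended hyperbolic graph, the group determines the size of the quotient up to a multiplicative constant.

The best general results in the relative case are due to Lazarovich, Rahamim and Sisto [LRS]. Assuming that **$G$ is torsion-free and every $P\in\mathcal P$ has type F**, they prove the following.

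1. Type-preserving isomorphisms preserve the index.
2. If every $P\in\mathcal P$ is NRH, then $G$ is finite index rigid.
3. If $G$ is one-ended, the number of simplices in a relative classifying space for $H$ is at least linear in $[G:H]$.

Gupta and Lazarovich [GL] have since completed the case of free-by-cyclic groups. Equality of covolumes is known when a suitable proportionality principle is available, for example when an $\ell^2$-Betti number is finite and nonzero [Ga], or for hyperbolic fundamental groups of closed aspherical manifolds [BFS].

### New results

**Theorem A.** *If $H,H'\le G$ have finite index and there is a type-preserving isomorphism $H\to H'$, then $[G:H]=[G:H']$.*

**Theorem B.** *Suppose that one of the following holds:*

*(i) every $P\in\mathcal P$ is NRH;*

*(ii) $G$ has type F and $\operatorname{cd}_{\mathbb Q}P<\operatorname{cd}_{\mathbb Q}G$ for every $P\in\mathcal P$.*

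*Then $G$ is finite index rigid. Moreover, in any locally compact second countable group, all cocompact lattices isomorphic to $G$ have the same covolume.*

**Theorem C.** *If $G$ is one-ended, there is $c>0$ with the following property. Let a finite-index subgroup $H$ act simplicially on a $\mathbb Q$-acyclic simplicial complex $K$. Suppose that every peripheral subgroup of $H$ fixes a vertex, and that every nontrivial vertex stabilizer lies in a peripheral subgroup. Then $K$ has at least $c[G:H]$ orbits of triangles.*

Theorems A, B(i) and C remove both of the standing hypotheses of [LRS] from statements 1, 2 and 3. To my knowledge, the covolume statement is new even for hyperbolic groups. It has the following consequence.

**Corollary D.** *Let $G$ be as in Theorem B. Two closed Riemannian manifolds with fundamental group $G$ and isometric universal covers have the same volume. Two finite simplicial complexes with fundamental group $G$ and isomorphic universal covers have the same number of vertices.*

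A finitely generated group that is not virtually cyclic and contains no nonabelian free subgroup is NRH. So the peripheral subgroups in Theorem B may be lamplighter groups, infinite torsion groups, or Thompson's group $F$. Every finitely generated group occurs as the peripheral subgroup of an infinite Kazhdan group [AMO]. Theorem B therefore covers uncountably many one-ended groups, whereas the groups in [L2] and [LRS] are finitely presented.

I do not settle whether $G$ is finite index rigid with no hypothesis at all on $\mathcal P$. Section 7 shows that the corresponding statement for acylindrically hyperbolic groups is false, even in type F.

### Method

As in [L2] and [LRS], the lower bound comes from a compactly supported cohomology class, in the spirit of [BM], and each triangle makes a bounded contribution, in the spirit of [Mi]. The new step is to round the cocycle along a random finite partition of a visual metric space. The partition uses the random-radius construction familiar from [CKR]. This replaces bicombings and weighted patterns, and it applies to quasi-isometries that are not equivariant.

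## 2. The cusped graph

The members of $\mathcal P$ are finitely generated and undistorted [Os]. Let $X$ be the Groves–Manning cusped graph [GM], obtained by attaching a combinatorial horoball to each peripheral coset in a Cayley graph of $G$. It is connected, locally finite and hyperbolic, and $G$ acts freely on its vertices. Write $d$ for its metric and $d_G$ for the word metric. We regard geodesics as sequences of vertices.

Put
$$\Pi=\bigsqcup_{P\in\mathcal P}G/P,\qquad V=G\sqcup\Pi .$$
For $p\in\Pi$, let $\bar p\subset G$ be the corresponding coset, and let $B_p$ be the set of vertices of positive depth in its horoball. For $g\in G$, put $\bar g=B_g=\{g\}$. The sets $B_v$ partition the vertex set $X^0$. Let $\beta:X^0\to V$ be the quotient map. Every path leaving $B_p$ passes through $\bar p$.

The sets $B_v$ are uniformly quasiconvex. Each $B_p$ has exactly one limit point in $\partial X$, the endpoint of its vertical rays, and distinct horoballs have distinct limit points [GM, §3]. We identify $p$ with this point, so that $V\subset X^0\cup\partial X$. For distinct $u,v\in V$, let $[u,v]$ be the union of all geodesics from $u$ to $v$.

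Fix an integer $\delta\ge1$ for which the following standard properties hold. The second is the approximation of triangles by tripods; see [CDP].

* **(G1)** Geodesic triangles with vertices in $X^0\cup\partial X$ are $\delta$-slim. Geodesics with the same endpoints are at Hausdorff distance at most $\delta$.
* **(G2)** For distinct $u,v,w\in V$ and a geodesic $\gamma$ from $u$ to $v$, there is an integer $t_0$ such that, for every $t$,
$$\max\{d(\gamma(t),[u,w]),\,d(\gamma(t),[v,w])\}\ge |t-t_0|-\delta .$$
* **(G3)** Every $B_v$ is $\delta$-quasiconvex.

For distinct $u,v\in V$ and $r\ge0$, we will use two further facts.

* **(F1)** Only finitely many vertices lie within distance $r$ of both $B_u$ and $B_v$. Otherwise these sets would have a common limit point. Consequently, a finite subset of $V$ with at least two elements has finite stabilizer.
* **(F2)** The set $[u,v]$ meets $B_u$ and $B_v$, and only finitely many elements of $G$ lie within distance $r$ of it. Indeed, a ray to $p\in\Pi$ stays at bounded distance from a vertical ray in $B_p$, along which the distance to $G$ tends to infinity.

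**Lemma 2.1.** *There are $a>0$ and a totally bounded metric $\rho$ on $V$ such that*
$$\tfrac14 e^{-a\,d(1,[u,v])}\le\rho(u,v)\le e^{-a\,d(1,[u,v])}\qquad(u\ne v).$$

*Proof.* Choose $a>0$ with $e^{a\delta}\le2$. Put $q(u,v)=e^{-a\,d(1,[u,v])}$ for $u\ne v$, and $q(u,u)=0$. By (G1), $q(u,w)\le2\max\{q(u,v),q(v,w)\}$. Frink's lemma [Fr] says that such a function satisfies $q/4\le\rho\le q$ for some metric $\rho$.

A sequence of distinct points of $V$ has a subsequence $(v_i)$ converging to a point of $\partial X$. Then $d(1,[v_i,v_j])\to\infty$, so this subsequence is $\rho$-Cauchy. Hence $\rho$ is totally bounded. ∎

For $0<\varepsilon<1$ and a triple $\Delta=(u,v,w)$ in $V$, define
$$
m_\varepsilon(\Delta)=
\begin{cases}
\min\{\rho(u,v),\rho(v,w),\rho(u,w)\}&\text{if }\operatorname{diam}_\rho\Delta>\varepsilon,\\
0&\text{otherwise.}
\end{cases}
$$

**Lemma 2.2.** *There is $C_\varepsilon<\infty$ such that $\sum_{g\in G}m_\varepsilon(g^{-1}\Delta)\le C_\varepsilon$ for every triple $\Delta$.*

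*Proof.* We may assume that $u,v,w$ are distinct. By symmetry, it suffices to bound the sum over those $g$ with $\rho(g^{-1}u,g^{-1}v)>\varepsilon$. Such a $g$ satisfies $d(g,[u,v])\le R:=a^{-1}\log(1/\varepsilon)$.

Take $\gamma$ and $t_0$ as in (G2). There is an integer $t$ with $d(g,\gamma(t))\le R+\delta$, and then
$$m_\varepsilon(g^{-1}\Delta)\le e^{-a\max\{d(g,[u,w]),\,d(g,[v,w])\}}\le e^{a(R+2\delta)}e^{-a|t-t_0|}.$$
A given $t$ occurs for at most $|\{g\in G:d(1,g)\le2R+2\delta\}|$ elements $g$. Summing over $t$ proves the lemma. ∎

## 3. A relative Rips complex

Complexes of the following kind appear in [Da] and [MP]. We prove the properties that we need.

For $r\ge8\delta$, let $E_r$ be the simplicial complex with vertex set $V$ in which a finite set $\sigma$ is a simplex when $d(B_u,B_v)\le r$ for all $u,v\in\sigma$. Put $E=E_{8\delta}$.

**Lemma 3.1.** *Let $\gamma$ be a geodesic from a vertex $o=\gamma(0)$ to a vertex $z\in B_v$. Suppose that $\ell=d(o,B_v)\ge4\delta$, and put $y=\gamma(\ell-4\delta)$. If $w\in V$ satisfies $d(o,B_w)\le\ell$ and $d(B_v,B_w)\le r$, then $d(y,B_w)\le r$.*

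*Proof.* Choose $x_1\in B_v$ and $x_2,x_3\in B_w$ with $d(x_1,x_2)\le r$ and $d(o,x_3)\le\ell$. In a geodesic pentagon $o,z,x_1,x_2,x_3$, the point $y$ is within $2\delta$ of a point $y'$ on one of the other four sides. Note that $d(y,B_v)\ge4\delta$.

* If $y'$ is on the side $zx_1$, then $d(y,B_v)\le3\delta$, which is impossible.
* If $y'$ is on $x_1x_2$, then $d(y',x_1)\ge2\delta$. So $d(y',x_2)\le r-2\delta$ and $d(y,x_2)\le r$.
* If $y'$ is on $x_2x_3$, then $d(y,B_w)\le3\delta$.
* If $y'$ is on $x_3o$, then $d(o,y')\ge\ell-6\delta$, so $d(y,x_3)\le8\delta$. ∎

**Proposition 3.2.**

*(a) The complex $E_r$ has finitely many $G$-orbits of simplices.*

*(b) If $Y\subset X^0$ is a union of geodesics starting at one vertex $o$, then the full subcomplex of $E_r$ on $\beta(Y)$ is contractible. In particular, $E_r$ is contractible.*

*Proof.* (a) Let $\sigma$ be a simplex. There is a vertex $y$ within distance $r$ of every $B_w$, $w\in\sigma$. To see this, apply Lemma 3.1 with $o=1$ and with $v\in\sigma$ maximizing $d(1,B_v)$. If this maximum is less than $4\delta$, take $y=1$ instead.

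If $\sigma$ has at least two vertices, then $d(y,G)\le r$, because a path leaving a horoball meets $G$. So a translate of $\sigma$ lies in the image under $\beta$ of the ball of radius $2r$ about $1$. This image is finite. There are also finitely many orbits of vertices.

(b) Let $Z\subset\beta(Y)$ be finite and nonempty. We show that the full subcomplex on $Z$ is null-homotopic in the full subcomplex on $\beta(Y)$, by induction on $\sum_{v\in Z}d(o,B_v)$. Choose $v\in Z$ maximizing $\ell=d(o,B_v)$. If $\ell<4\delta$, then $Z$ is a simplex.

Otherwise, choose a geodesic in $Y$ from $o$ to a point of $B_v$. Take $y$ as in Lemma 3.1 and put $v'=\beta(y)\in\beta(Y)$. Every simplex in $Z$ containing $v$ spans a simplex together with $v'$. So replacing $v$ by $v'$ gives a map homotopic to the inclusion. Since $d(o,B_{v'})<\ell$, the induction hypothesis applies. ∎

All chains are oriented simplicial chains with rational coefficients. For a set $W$, let $C_*(W)$ be the chain complex of the full simplex on $W$. For a finite set $\sigma\subset V$ with at least two elements, put $[\sigma]=\bigcup_{u\ne v\in\sigma}[u,v]$.

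By (G1), $[\sigma]$ is $2\delta$-quasiconvex. Consequently:

$(*)$ *A geodesic whose endpoints are within $R$ of $[\sigma]$ stays within $R+4\delta$ of $[\sigma]$.*

**Lemma 3.3.** *There is a $G$-equivariant chain map $s:C_*(V)\to C_*(E)$, equal to the identity on $C_*(E)$, with the following property. For each simplex $\tau$ of $E$ of positive dimension, there is $\varepsilon_\tau>0$ such that $\tau$ does not occur in $s(\sigma)$ when $\operatorname{diam}_\rho\sigma\le\varepsilon_\tau$.*

*Proof.* Let $s$ be the identity in degree zero. We define it inductively so that, for a $j$-simplex $\sigma$ with $j\ge1$, every vertex $v$ occurring in $s(\sigma)$ satisfies
$$d(B_v,[\sigma])\le4j\delta. \tag{1}$$
If $\sigma\in E$, put $s(\sigma)=\sigma$. Then (1) holds by (F2).

Otherwise, let $\sigma$ represent a $G$-orbit. The vertices $v$ of the reduced cycle $s(\partial\sigma)$ satisfy $d(B_v,[\sigma])\le4(j-1)\delta$, by induction or, for $j=1$, by (F2). Fix $o\in[\sigma]$, and let $Y$ be the union of all geodesics from $o$ to vertices within $4(j-1)\delta$ of $[\sigma]$. By Proposition 3.2(b), $s(\partial\sigma)$ bounds a chain of $E$ with vertices in $\beta(Y)$. This chain satisfies (1), by $(*)$. Average it over the finite stabilizer of $\sigma$, with signs according to orientation, and extend equivariantly. This preserves both (1) and the equation $\partial s=s\partial$.

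Now suppose that $\tau$ occurs in $s(\sigma_n)$, where $\operatorname{diam}_\rho\sigma_n\to0$. Then $d(1,[\sigma_n])\to\infty$. Choose distinct $u,v\in\tau$. By (1), there are $x_n\in B_u$ and $y_n\in B_v$ at bounded distance from $[\sigma_n]$. By $(*)$, geodesics from $x_n$ to $y_n$ leave every ball about $1$. Along a subsequence, $x_n$ and $y_n$ therefore converge to the same boundary point. This is a common limit point of $B_u$ and $B_v$, which is impossible. ∎

## 4. Essential cocycles

From now on, $W$ denotes either $V$ or $G$. The case $W=G$ serves mainly for Theorem B(ii).

Let $H\le G$ have finite index. By (F1), $C_j(W)$ is a projective $\mathbb QH$-module for $j\ge1$, since it is a direct sum of modules induced from finite subgroups.

We regard cochains as linear functionals, so that the coboundary of $\eta$ is $\eta\partial$. We use three definitions.

* A cochain $\eta$ on $W$ of positive degree is **orbit-finite** if, for each simplex $\sigma$, we have $\eta(g\sigma)=0$ for all but finitely many $g\in G$.
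* A cochain of positive degree is **visual** if it vanishes on all simplices of sufficiently small $\rho$-diameter.
* An orbit-finite cocycle of degree at least $2$ is **essential** if it is not the coboundary of an orbit-finite cochain.

In the first definition, it suffices to let $g$ range over $H$. By Proposition 3.2(a) and (F1), a cochain is orbit-finite exactly when, for every $r$, it is nonzero on only finitely many simplices of $E_r$. The orbit-finite $j$-cochains are naturally identified with $\operatorname{Hom}_G(C_j(W),\mathbb QG)$ [Br, VIII.7.4].

By Lemma 2.1 and (F2), **visual cochains are orbit-finite**.

For any map $\pi:W\to W$ we have the prism operator. Fix a total order on $W$, and for $v_0<\dots<v_j$ put
$$T_\pi(v_0,\dots,v_j)=\sum_{i=0}^j(-1)^i(v_0,\dots,v_i,\pi v_i,\dots,\pi v_j).$$
Then $\partial T_\pi+T_\pi\partial=\pi_*-\mathrm{id}$. So every cocycle $\omega$ satisfies
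$$\pi^*\omega-\omega=(\omega T_\pi)\partial. \tag{2}$$

A map $G\to G$ is **admissible** if it is a quasi-isometry for $d_G$. A map $f:V\to V$ is **admissible** if it restricts to a quasi-isometry of $G$, permutes $\Pi$, and the $d_G$-Hausdorff distance between $f(\bar p)$ and $\overline{f(p)}$ is bounded independently of $p\in\Pi$. Left translations are admissible, and so are compositions of admissible maps.

**Lemma 4.1.** *If $f:W\to W$ is admissible and $\omega$ is essential, then $f^*\omega$ is essential.*

*Proof.* The numbers $d(B_u,B_v)$ and $d(\bar u,\bar v)$ differ by at most $2$. The metrics $d|_G$ and $d_G$ are left-invariant with finite balls, so each is bounded by a function of the other. Thus for each $r$ there is $r'$ such that $f$ sends simplices of $E_r$ contained in $W$ to simplices of $E_{r'}$. Since $f$ is finite-to-one, $f^*$ preserves orbit-finiteness.

Choose an admissible $f'$ such that $\pi=ff'$ moves the points of $G$ a bounded distance and, if $W=V$, fixes $\Pi$ pointwise. For each $r$ there is $r'$ such that $\sigma\cup\pi\sigma\in E_{r'}$ for all simplices $\sigma\subset W$ of $E_r$. Let $Z$ be the finite set of vertices of those simplices of $E_{r'}$ on which $\omega$ is nonzero. If $\sigma\in E_r$ and $\omega(T_\pi\sigma)\ne0$, then $\sigma$ lies in the finite set $Z\cup\pi^{-1}Z$. Hence $\omega T_\pi$ is orbit-finite.

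If $f^*\omega=\eta\partial$ with $\eta$ orbit-finite, then (2) gives $\omega=(f'^*\eta-\omega T_\pi)\partial$, a contradiction. ∎

**Lemma 4.2.** *Let $H\le G$ have finite index, and let $\theta:C_*(W)\to C_*(W)$ be an $H$-equivariant chain map sending vertices to vertices. If $\omega$ is an orbit-finite cocycle of degree at least $2$, then $\omega-\omega\theta$ is the coboundary of an orbit-finite cochain.*

*Proof.* In degree zero, put $U(w)=(\theta w,w)$. Since $C_*(W)$ is acyclic and projective in positive degrees, $U$ extends to an $H$-equivariant homotopy with $\partial U+U\partial=\mathrm{id}-\theta$. Then $\omega-\omega\theta=(\omega U)\partial$.

For a fixed simplex $\sigma$, the chain $U\sigma$ is finite. So $\omega U(h\sigma)=\omega(hU\sigma)$ vanishes for all but finitely many $h\in H$. ∎

**Proposition 4.3.** *Suppose that $G$ is one-ended.*

*(a) There is a visual essential cocycle on $V$.*

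*(b) Under hypothesis (ii) of Theorem B, there is a visual essential cocycle on $G$.*

*Proof.* (a) Let $A_*=C_*(E)/\mathbb Q\Pi$, with $\mathbb Q\Pi$ in degree zero. This is a bounded complex of finitely generated projective $\mathbb QG$-modules. Its dual $A^*=\operatorname{Hom}_G(A_*,\mathbb QG)$ consists of the finitely supported cochains on $E$ that vanish on the vertices in $\Pi$.

We have $H^0(A^*)=0$, since $E$ is connected and infinite.

Next we show that $H^1(A^*)=0$. A finitely supported $1$-cocycle on $E$ is the coboundary of a function $\varphi:V\to\mathbb Q$. The Cayley graph is a one-ended subgraph of $E$. So, after subtracting a constant, $\varphi|_G$ has finite support. Each $p\in\Pi$ is adjacent to every element of the infinite set $\bar p$, which forces $\varphi(p)=0$. Thus $\varphi\in A^0$.

Suppose that all the cohomology of $A^*$ vanishes. A bounded exact complex of projective modules is contractible, so $A^*$ is contractible, and so is its dual $A_*$. Then $\mathbb Q\Pi\cong H_0(E)=\mathbb Q$. This is impossible: the members of $\mathcal P$ are proper, so $|\Pi|\ne1$.

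Hence, for some $k\ge2$, there is a finitely supported $k$-cocycle $\alpha$ on $E$ with no finitely supported primitive. By Lemma 3.3, $\alpha s$ is a visual cocycle on $V$. It restricts to $\alpha$ on $E$, so it is essential.

(b) Put $k=\operatorname{cd}_{\mathbb Q}G$. Since $G$ has type F, $H^k(G;\mathbb QG)\ne0$ (see [Br, VIII.6.7]). Since $G$ is one-ended, $k\ge2$. Consider the exact sequence of complexes of projective modules
$$0\to C_*(G)\to C_*(V)/\mathbb Q\Pi\to N_*\to0,\qquad N_*=C_*(V)/(C_*(G)\oplus\mathbb Q\Pi).$$
Here $N_0=0$, and the only nonzero homology group of $N_*$ is
$$H_1(N_*)=\ker(\mathbb Q\oplus\mathbb Q\Pi\to\mathbb Q)\cong\mathbb Q\Pi.$$
So $N_{*+1}$ is a projective resolution of $\mathbb Q\Pi$. By Shapiro's lemma,
$$H^{k+1}(\operatorname{Hom}_G(N_*,\mathbb QG))\cong\prod_{P\in\mathcal P}H^k(P;\mathbb QG)=0.$$
The long exact sequence now gives an orbit-finite $k$-cocycle $\omega$ on $V$ whose restriction to $G$ is essential. The cocycle $\omega s$ is visual by Lemma 3.3. By Lemma 4.2, its restriction to $G$ is still essential. ∎

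## 5. The counting inequality

Let $H\le G$ have finite index. An **$H$-model of $W$** consists of a $\mathbb Q$-acyclic simplicial $H$-complex $K$ and an $H$-equivariant map $F:K^0\to W$, such that there also exists an $H$-equivariant map $W\to K^0$. For example, $(E,\mathrm{id})$ is a $G$-model of $V$.

The constants in the next proposition are independent of $H$, of the model, and of the quasi-isometry constants of $f$.

**Proposition 5.1.** *Suppose that there is a visual essential cocycle on $W$. Then there are $\varepsilon,c_0>0$ such that, for every finite-index $H\le G$, every $H$-model $(K,F)$ of $W$, and every admissible $f:W\to W$,*
$$\sum_{\Delta\text{ a triangle of }K}m_\varepsilon(fF\Delta)\ge c_0 .$$

*Proof.* Let $\omega$ be a visual essential cocycle, of degree $k\ge2$. Choose $\varepsilon\in(0,1)$ such that $\omega$ vanishes on simplices of $\rho$-diameter at most $5\varepsilon$.

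*Step 1: random rounding.* By total boundedness, there are $z_1,\dots,z_n\in W$ such that every point of $W$ is within $\varepsilon$ of some $z_i$. Choose $t$ uniformly at random in $[\varepsilon,2\varepsilon]$. Define $\pi_t(v)=z_i$, where $i$ is least with $\rho(v,z_i)\le t$.

If $\pi_t(u)\ne\pi_t(v)$, then $t$ lies between $\rho(u,z_i)$ and $\rho(v,z_i)$ for some $i$. Hence
$$\mathbb P[\pi_t(u)\ne\pi_t(v)]\le\frac n\varepsilon\,\rho(u,v). \tag{3}$$

If $\operatorname{diam}_\rho\sigma\le\varepsilon$, then $\operatorname{diam}_\rho(\sigma\cup\pi_t\sigma)\le5\varepsilon$. So both $\omega_t:=\pi_t^*\omega$ and $\omega T_{\pi_t}$ vanish on simplices of diameter at most $\varepsilon$. In particular, they are orbit-finite. By (2), $\omega_t$ is essential for every $t$.

*Step 2: the rounded cocycle is nonzero on $K$.* By projectivity and acyclicity, an equivariant map $W\to K^0$ extends to an $H$-equivariant chain map $s':C_*(W)\to C_*(K)$. By Lemma 4.1, $f^*\omega_t$ is essential. By Lemma 4.2, $(f^*\omega_t)F_*s'$ is also essential, and therefore nonzero. Thus $\omega_t(fF\sigma)\ne0$ for some $k$-simplex $\sigma$ of $K$.

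For this simplex, $\operatorname{diam}_\rho(fF\sigma)>\varepsilon$. Also $\pi_tfF$ is injective on $\sigma$, since $\omega$ is alternating. As $k\ge2$, some triangle $\Delta\subset\sigma$ satisfies
$$\operatorname{diam}_\rho(fF\Delta)>\varepsilon\quad\text{and}\quad\pi_tfF\text{ is injective on }\Delta. \tag{4}$$

*Step 3: averaging.* Fix a triangle $\Delta$, and apply (3) to the closest pair in $fF\Delta$. This shows that (4) holds with probability at most $(n/\varepsilon)m_\varepsilon(fF\Delta)$. Moreover, (4) never holds if $m_\varepsilon(fF\Delta)=0$.

We may assume that the sum in the statement is finite, so it has only countably many nonzero terms. By Step 2, for every $t$ some triangle satisfies (4). The union bound proves the proposition with $c_0=\varepsilon/n$. ∎

**Proof of Theorem C.** The hypotheses on stabilizers give $H$-equivariant maps $F:K^0\to V$ and $V\to K^0$. By Proposition 4.3(a), we may apply Proposition 5.1 with $W=V$.

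Let $\Sigma$ represent the $H$-orbits of triangles, and let $R$ represent the cosets $H\backslash G$. Taking $f$ to be translation by $g^{-1}$, for each $g\in R$, gives
$$
c_0[G:H]\le\sum_{g\in R}\sum_{\Delta\in\Sigma}\sum_{h\in H}m_\varepsilon(g^{-1}hF\Delta)
=\sum_{\Delta\in\Sigma}\sum_{g\in G}m_\varepsilon(g^{-1}F\Delta)\le C_\varepsilon|\Sigma|,
$$
where the last inequality is Lemma 2.2. ∎

The linear order is sharp, as $K=E$ shows. To recover statement 3 of [LRS], take the universal cover of a relative classifying space for $H$ and cone off each lift of a peripheral subcomplex. The result satisfies the hypotheses of Theorem C. Its number of orbits of triangles is at most the number of edges and triangles in the original space.

## 6. Proofs of Theorems A and B

We treat commensurations and lattices together, using Gromov's measure couplings and their composition; see [Fu]. For commensurations, the idea of taking powers to remove a constant appears in [L1, Lemma 7.1].

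A **$W$-coupling** consists of:

* a measure space $(\Omega,\mu)$ with commuting measure-preserving left and right $G$-actions;
* measurable sets $D_\ell,D_r$ of finite positive measure with $\Omega=\bigsqcup_g gD_\ell=\bigsqcup_gD_rg$;
* admissible maps $f_x:W\to W$ for $x\in\Omega$, such that $x\mapsto f_x(w)$ is measurable for each $w$, and
$$f_{hxg}(w)=hf_x(gw)\qquad(g,h\in G).$$

Its **index** is $\mu(D_r)/\mu(D_\ell)$.

**Proposition 6.1.** *Suppose that $G$ is one-ended. Every $V$-coupling has index at most $1$. Under either hypothesis of Theorem B, every $G$-coupling has index at most $1$.*

*Proof.* First suppose that $W=V$, or that $W=G$ and (ii) holds. Proposition 4.3 supplies a visual essential cocycle on $W$. There is also a $G$-model $(K,F)$ of $W$ with finitely many orbits of triangles. For $W=V$ take $E$, and for $W=G$ take the universal cover of a finite simplicial classifying space.

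Let $\Sigma$ represent these orbits. By Proposition 5.1 and Lemma 2.2,
$$
\begin{aligned}
c_0\,\mu(D_r)
&\le\sum_{\Delta\in\Sigma}\sum_{g\in G}\int_{D_r}m_\varepsilon(f_{xg}F\Delta)\,d\mu(x)\\
&=\sum_{\Delta\in\Sigma}\int_\Omega m_\varepsilon(f_xF\Delta)\,d\mu(x)\\
&=\sum_{\Delta\in\Sigma}\int_{D_\ell}\sum_{h\in G}m_\varepsilon(hf_xF\Delta)\,d\mu(x)
\ \le\ C_\varepsilon|\Sigma|\,\mu(D_\ell).
\end{aligned}
$$
So the indices of all $W$-couplings have a common upper bound.

Given a coupling, form the quotient of $\Omega\times\Omega$ by $(xg,y)\sim(x,gy)$. Give it the measure induced by $\mu\times\mu$ on the fundamental domain $D_r\times\Omega$, or equivalently on $\Omega\times D_\ell$. Put
$$h[x,y]g=[hx,yg],\qquad f_{[x,y]}=f_xf_y.$$
This is a $W$-coupling. Its left and right fundamental domains are the images of $D_\ell\times D_\ell$ and $D_r\times D_r$, so its index is the square of the original index. Repeated squaring shows that no index exceeds $1$.

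It remains to treat $G$-couplings under hypothesis (i). We use [BDM, Theorem 4.1]: a quasi-isometric embedding of an NRH group into $G$ has image in a bounded neighborhood of a peripheral coset, with a bound depending only on $(G,\mathcal P)$ and the embedding constants.

Let $f$ be a quasi-isometry of $G$, with quasi-inverse $f'$. For $p\in\Pi$, the set $f(\bar p)$ lies uniformly near some $\bar p'$, and $f'(\bar p')$ lies uniformly near some $\bar p''$. Then $\bar p$ lies in a bounded neighborhood of $\bar p''$, so $p''=p$ by (F1). It follows that $f(\bar p)$ and $\bar p'$ are at uniformly bounded Hausdorff distance. By symmetry, $p\mapsto p'$ is a bijection. Thus $f$ extends to an admissible map of $V$, and the extension is unique by (F1).

Extend each $f_x$ in this way. Uniqueness gives the equivariance identity on $V$. Measurability holds because
$$\{x:f_x(p)=p'\}=\bigcup_{R\in\mathbb N}\ \bigcap_{g\in\bar p}\{x:d_G(f_x(g),\bar p')\le R\}.$$
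So every $G$-coupling extends to a $V$-coupling with the same index. ∎

**Reduction to one end.** If $G$ is not one-ended, it has infinitely many ends, and then $0<b_1^{(2)}(G)<\infty$ [BV]. The first $\ell^2$-Betti number is multiplicative in the index. By Gaboriau's proportionality theorem [Ga], the ratio $b_1^{(2)}(\Gamma)/\operatorname{covol}(\Gamma)$ is the same for all lattices $\Gamma$ in a given locally compact second countable group. This proves Theorems A and B in that case. We now assume that $G$ is one-ended.

**The coupling of an isomorphism.** Let $\phi:H\to H'$ be an isomorphism of finite-index subgroups. Choose representatives $g_i$ of $H\backslash G$, and define $f(hg_i)=\phi(h)$. This is a $\phi$-equivariant quasi-isometry of $G$. Let
$$\Omega=(G\times G)\big/\big((g\phi(h),g')\sim(g,hg')\big),\qquad f_{[g,g']}(w)=gf(g'w). \tag{5}$$
Equip $\Omega$ with counting measure, left multiplication on the first factor, and right multiplication on the second. Both actions are free. There are $[G:H']$ right orbits and $[G:H]$ left orbits. So (5) is a $G$-coupling of index $[G:H']/[G:H]$.

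**Proof of Theorem A.** The peripheral subgroups of $H$ are the stabilizers $H_p$, $p\in\Pi$. They are infinite, and pairwise distinct by (F1). If $\phi$ is type-preserving, the rule $H'_{f(p)}=\phi(H_p)$ therefore extends $f$ by a $\phi$-equivariant permutation of $\Pi$.

Both $f(\bar p)$ and $\overline{f(p)}$ are finite unions of $H'_{f(p)}$-orbits in $G$, so they are at finite Hausdorff distance. This distance is bounded independently of $p$, because $H$ has finitely many orbits on $\Pi$. Thus $f:V\to V$ is admissible, and (5) is a $V$-coupling.

Proposition 6.1 gives $[G:H']\le[G:H]$. Applying the same argument to $\phi^{-1}$ gives equality. ∎

**Proof of Theorem B.** For finite index rigidity, apply Proposition 6.1 to the $G$-couplings (5) of an arbitrary isomorphism and of its inverse.

Now let $\iota_1,\iota_2:G\to L$ be embeddings as cocompact lattices in a locally compact second countable group. Then $L$ is unimodular and compactly generated. Let $\Omega=L$, with Haar measure and the actions $hxg=\iota_2(h)x\iota_1(g)$. Choose relatively compact Borel fundamental domains $D_\ell$ and $D_r$. Define $f_x:G\to G$ by
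$$x\iota_1(g)\in\iota_2(f_x(g))D_\ell .$$

By the Švarc–Milnor lemma, $\iota_1$ and $\iota_2$ are quasi-isometries for a left-invariant word metric on $L$. Hence every $f_x$ is a quasi-isometry. Measurability and equivariance are immediate from the definition. We obtain a $G$-coupling of index $\operatorname{covol}(\iota_1G)/\operatorname{covol}(\iota_2G)$.

By Proposition 6.1 this ratio is at most $1$. Exchanging $\iota_1$ and $\iota_2$ gives equality. ∎

**Proof of Corollary D.** Let $Y$ be the common universal cover, and let $L$ be its isometry group or simplicial automorphism group. This is a locally compact second countable group acting properly on $Y$, and both deck groups are cocompact lattices in it. Let $\nu$ be Riemannian volume, or counting measure on vertices.

Choose a compactly supported continuous function $\chi\ge0$ on $Y$ with $\int_L\chi(l^{-1}y)\,dl=1$ for all $y$. For either deck group $\Gamma$, unfolding the integral gives $\nu(\Gamma\backslash Y)=\operatorname{covol}(\Gamma)\int_Y\chi\,d\nu$. Now apply Theorem B. ∎

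## 7. Acylindrical hyperbolicity is not enough

**Proposition 7.1.** *There is an acylindrically hyperbolic group of type F that is isomorphic to one of its subgroups of index $2$.*

*Proof.* Let $A=\langle a,b\mid bab^{-1}=a^2\rangle$ and $N=A*\langle x\rangle$. Let $\theta\in\operatorname{Aut}(N)$ fix $A$ pointwise and send $x$ to $xa$. Let $\psi\in\operatorname{Aut}(N)$ fix $x$ and act on $A$ as conjugation by $b$. Then $\psi\theta\psi^{-1}=\theta^2$. So $\Gamma=N\rtimes_\theta\langle t\rangle$ is isomorphic to its index-two subgroup $N\rtimes\langle t^2\rangle$.

The group $\Gamma$ is the HNN extension of $A\times\langle t\rangle$ with stable letter $x$ and relation $x^{-1}tx=at$. In particular, it has type F. The associated subgroups are proper, and $\langle t\rangle\cap x^{-1}\langle t\rangle x=1$. By [MO, Corollary 2.3], an HNN extension is acylindrically hyperbolic if its associated subgroups are proper and one of them has finite intersection with one of its conjugates. ∎
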